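\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\prob}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\tprob}{\widehat{\mathsf{P}}}
\newcommand{\tE}{\widehat{\mathsf{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Longest chains in the cube]{The longest chain constant of the cube is less than $5/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The longest chain among $n$ uniform random points of the three-dimensional cube has length asymptotic to $c_3 n^{1/3}$.
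We show that $c_3 < 2.491$, so the conjectural formula $c_d = \sum_{i<d} 1/i!$ fails in the first dimension where $c_d$ is unknown.
We do so by letting chains end in a planar Poisson layer whose ranks carry independent geometric weights, and by counting three local moves that raise the optimal score.
The bound holds for the mean at every $n$ and comes with an exponential tail estimate.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:introduction}

A chain in the unit cube of dimension $d$ is a sequence of points that increases in every coordinate.
Let $L_d(n)$ be the length of the longest chain among $n$ independent uniform points.
This is the height of a random $d$-dimensional order~\cite{Winkler85}, and it has the law of the length of the longest common subsequence of $d$ independent uniform permutations.
It also counts the Pareto fronts in non-dominated sorting~\cite{CEH14}, and it determines the speed of a random growth model in $d-1$ spatial dimensions~\cite{Sep07}.

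The case $d = 2$ is Ulam's problem on increasing subsequences.
Hammersley~\cite{Ham72} showed that $L_2(n)/\sqrt{n}$ converges, and the limit was found to be $2$ by Logan and Shepp~\cite{LS77} and by Vershik and Kerov~\cite{VK77}.
The problem in higher dimensions was raised by Steele~\cite{Steele77}.
Bollob\'as and Winkler~\cite{BW88} proved that $L_d(n)/n^{1/d}$ converges in probability to a constant $c_d$ with
\begin{equation}
\label{eq:BW}
\frac{d^2}{(d!)^{1/d} \, \Gamma(1/d)} \leq c_d < e.
\end{equation}
In particular, $c_d \to e$ as $d \to \infty$.
No value of $c_d$ with $d \geq 3$ is known.
The values $c_1 = 1$ and $c_2 = 2$ and the limit $e$ all agree with the formula
\begin{equation}
\label{eq:conjecture}
c_d \overset{?}{=} \sum_{i=0}^{d-1} \frac{1}{i!},
\end{equation}
which has been put forward as a possible answer to Steele's problem.
(We have not traced its first appearance in print.)
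Its first new prediction is $c_3 = 5/2$.

The simulations of Breimer, Goldberg, Kolstad, and Magdon-Ismail~\cite{BGKM01} place $c_3$ near $2.36$, and so they speak against this prediction.
The rigorous bounds are much further apart, as~\eqref{eq:BW} only gives $1.84 < c_3 < 2.72$.
The number $e$ comes from the expected number of chains of a given length.
Kingman's refinement of that count~\cite{Kingman73}, which yields $2.49$ in the plane, yields about $2.67$ for $d = 3$.
An explicit upper bound below $e$ for every $d$ was recently given by Pittel~\cite{Pittel26}.
To our knowledge, no earlier bound decides whether $c_3 = 5/2$.
Our main result does so.

\begin{thm}
\label{thm:main}
For all $n \geq 1$ and $r \geq 0$, we have
\[
\E L_3(n) \leq 2.491 \, n^{1/3},
\qquad\qquad
\prob\bigl( L_3(n) \geq 2.491 \, n^{1/3} + r \bigr) \leq 7.8^{-r}.
\]
In particular, $c_3 < 5/2$, and~\eqref{eq:conjecture} is false for $d = 3$.
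\end{thm}

We obtain Theorem~\ref{thm:main} from an inequality between exponential moments in consecutive dimensions.
For $a > 0$, let $\sigma_d(a) \in (0, \infty]$ be the least $\sigma$ such that
\begin{equation}
\label{eq:sigma}
\log \E (1+a)^{L_d(N)} \leq d \, (\sigma \, \E N)^{1/d}
\end{equation}
whenever $N$ is either a constant or a Poisson random variable independent of the points.
Since $L_1(N) = N$, we have $\sigma_1(a) = a$.
By Markov's inequality,
\begin{equation}
\label{eq:c_from_sigma}
c_d \leq \frac{d \, \sigma_d(a)^{1/d}}{\log(1+a)}.
\end{equation}

\begin{thm}
\label{thm:recursion}
Let $d \geq 2$ and $0 < a < b$, and set $\beta = 1 - a/b$.
Suppose $m \geq 0$ satisfies
\begin{equation}
\label{eq:condition}
m + \frac{2^{d-3} m^2}{\beta} \leq (2^{d-2} - 1) \, \frac{1-\beta}{1+b}.
\end{equation}
Then
\[
\sigma_d(a) \leq \frac{a}{(1+b)(1+m)} \, \sigma_{d-1}(b).
\]
\end{thm}

For $d = 2$, we must take $m = 0$, and letting $b$ decrease to $a$ gives the known sharp bound for the upper tail in Ulam's problem~\cite{Kim96,Sep98}.
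For $d = 3$, the choice $m = 0$ cannot reach $5/2$ (see Remark~\ref{rem:m_zero}).
Hence, the main point of Theorem~\ref{thm:recursion} is the factor $1 + m$.

Let us describe the proof.
We regard the last coordinate as time, so the points drive a growing surface over a cube of dimension $d-1$.
A chain is allowed to continue into an independent Poisson process on that cube, which we call the boundary layer.
The next point improves the optimal score exactly when it lands in one of finitely many cells, one for each optimal level at which to enter the layer.
A point added to the layer in one of these cells has the same effect, and it can be recognized afterwards.
This bounds the expected total volume of the cells.

When $d \geq 3$, we can also add two incomparable points to a cell.
This improves the bound if the cells are large, but it gives almost nothing if the volume is spread over many small cells.
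To exclude that possibility, we attach geometric weights to the ranks in the layer.
Raising a single weight is a third recognizable move, and it counts each cell once whatever its size.
The weights only change the parameter of the exponential moment in the layer from $a$ to $b$, so their cost is known exactly.

Several ingredients have precedents.
The surface is the growth model of Sepp\"al\"ainen~\cite{Sep07}, which for $d = 2$ is the particle process of Hammersley~\cite{Ham72} and of Aldous and Diaconis~\cite{AD95}.
Bounding a longest chain by the probability that one more point lengthens it goes back to Vershik and Kerov.
In the plane, extra Poisson points on the boundary were used to obtain exact identities and the bound $c_2 \leq 2$ by Rains~\cite{Rains00} and by Cator and Groeneboom~\cite{CG05}.
Those arguments rely on exact formulas or on a stationary law, and we use neither.

This paper is organized as follows.
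Section~\ref{sec:background} recalls what we need about chains, Poisson processes, and the growth process.
Section~\ref{sec:layer} defines the weighted boundary layer and the three moves.
Section~\ref{sec:counting} bounds the volume of the cells.
Section~\ref{sec:moments} proves Theorems~\ref{thm:recursion} and~\ref{thm:main}.
Section~\ref{sec:conclusion} discusses what the argument leaves open.

\section{Background}
\label{sec:background}

Fix $d \geq 2$, and let $Q = (0,1)^{d-1}$ with Lebesgue measure $\vol$.
For $u, v \in Q$, we write $u < v$ (resp.\ $u \leq v$) if $u_i < v_i$ (resp.\ $u_i \leq v_i$) for every $i$.

\subsection{Chains and convex sets}

Chains and antichains in $Q$ are taken with respect to $<$.
For a finite set $\xi \subseteq Q$, let $\ell(\xi)$ be the largest size of a chain in $\xi$, with $\ell(\emptyset) = 0$.
A set $S \subseteq Q$ is an \defn{upper set} if $u \in S$ and $u \leq v$ imply $v \in S$.
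A chain lies in an upper set as soon as its least element does.
Therefore, for upper sets $S$ and $S'$, we have
\begin{equation}
\label{eq:union}
\ell\bigl( \xi \cap (S \cup S') \bigr) = \max\bigl( \ell(\xi \cap S), \, \ell(\xi \cap S') \bigr).
\end{equation}
A set $A \subseteq Q$ is \defn{order convex} if $u \leq w \leq v$ with $u, v \in A$ implies $w \in A$.

\begin{lemma}
\label{lemma:convex}
Let $A \subseteq Q$ be an order convex Borel set, and let $\nu$ be a positive multiple of $\vol$.
Then
\[
(\nu \otimes \nu) \{ (v,u) \in A^2 \mid v < u \} \leq 2^{1-d} \, \nu(A)^2.
\]
\end{lemma}

\begin{proof}
For $I \subseteq \{1, \dotsc, d-1\}$, exchange the coordinates $v_i$ and $u_i$ for all $i \in I$.
This map preserves $\nu \otimes \nu$.
If $v < u$ both lie in $A$, then the two resulting points lie between $v$ and $u$, and so they lie in $A$.
The set $I$ can be read off from the signs of the coordinate differences.
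Hence, $A^2$ contains $2^{d-1}$ disjoint sets with the same measure as the set in question.
\end{proof}

\subsection{Poisson processes}

Let $\xi$ be a Poisson process on $Q$ of constant intensity $\kappa > 0$, viewed as a finite set.
We use the \defn{Mecke formula}~\cite[Thm.~4.4]{LP17}.
It states that for $r \geq 1$ and every nonnegative measurable function $F$,
\begin{equation}
\label{eq:mecke}
\E \sum_{\substack{T \subseteq \xi \\ |T| = r}} F(\xi \setminus T, \, T)
= \frac{\kappa^r}{r!} \, \E \int_{Q^r} F\bigl( \xi, \{u_1, \dotsc, u_r\} \bigr) \, du_1 \dotsm du_r.
\end{equation}

\subsection{The growth process}
\label{sec:growth}

A \defn{height function} is a bounded Borel function $h \colon Q \to \ZZ_{\geq 0}$ such that $u \leq v$ implies $h(u) \leq h(v)$.
For $u \in Q$, the \defn{pushing operator} at $u$ sends $h$ to the height function
\[
h^u(v) := \begin{cases}
\max\bigl( h(v), \, h(u) + 1 \bigr) & \text{if } v > u, \\
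h(v) & \text{otherwise}.
\end{cases}
\]

Sort $n$ independent uniform points of $(0,1)^d$ by their last coordinate, and let $u_1, \dotsc, u_n$ be their projections to $Q$.
These are independent and uniform.
Set $h_0 = 0$ and $h_i = (h_{i-1})^{u_i}$.
By induction on $i$, the value $h_i(v)$ is the length of the longest increasing subsequence of $u_1, \dotsc, u_i$ with all terms less than $v$.
Taking $v$ close to $(1, \dotsc, 1)$, we see that almost surely
\begin{equation}
\label{eq:height}
L_d(n) = \max h_n.
\end{equation}

\section{Weighted boundary layers}
\label{sec:layer}

Everything in this section is deterministic.
Fix a height function $h$.
A \defn{level} is an integer $0 \leq k \leq \max h$, and $S_k := \{ u \in Q \mid h(u) \geq k \}$ is the corresponding upper set.

\subsection{Scores and cells}

A \defn{layer} is a pair $\omega = (\xi, g)$, where $\xi \subseteq Q$ is finite and $g = (g_0, g_1, \ldots)$ is a sequence of positive integers called \defn{weights}.
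We write $W(n) := g_0 + \dotsb + g_n$, which is strictly increasing in $n$.
The weights are attached to the lengths of chains and not to the points of $\xi$.

\begin{dfn}
For a level $k$, set
\[
n_k := \ell(\xi \cap S_k), \qquad\qquad G_k := k + W(n_k).
\]
The \defn{score} is $M = M(h, \omega) := \max_k G_k$, and $K := \{ k \mid G_k = M \}$ is the set of \defn{optimal levels}.
For $u \in Q$, let $B(u) := \ell(\{ v \in \xi \mid v > u \})$.
The \defn{cell} of an optimal level $k$ is
\[
A_k := \{ u \in S_k \mid B(u) = n_k \}.
\]
\end{dfn}

Note that $n_k$ is weakly decreasing in $k$, and that $B(u) \leq n_k$ for all $u \in S_k$.

\begin{lemma}
\label{lemma:cells}
Let $k \in K$.
\begin{enumerate}
\item[(i)] For every level $i > k$, we have $n_i < n_k$ and $A_k \cap S_i = \emptyset$.
\item[(ii)] The cell $A_k$ is order convex.
\item[(iii)] If $u \in A_k$, then there is no $v \in \xi \cap S_k$ with $v \leq u$.
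\end{enumerate}
\end{lemma}

\begin{proof}
For~(i), the inequality $i + W(n_i) \leq k + W(n_k)$ forces $n_i < n_k$.
Thus any $u \in S_i$ has $B(u) \leq n_i < n_k$.
Claim~(ii) holds because $S_k$ is an upper set and $B$ is weakly decreasing.
For~(iii), such a point $v$ followed by a longest chain above $u$ would be a chain of size $n_k + 1$ in $\xi \cap S_k$.
\end{proof}

The cells are the places where a pushing operator changes the score.

\begin{lemma}
\label{lemma:push}
We have $M(h^u, \omega) = M(h, \omega) + 1$ if $u \in \bigcup_{k \in K} A_k$, and $M(h^u, \omega) = M(h, \omega)$ otherwise.
This union is disjoint.
\end{lemma}

\begin{proof}
Let $k = h(u)$.
Passing from $h$ to $h^u$ only changes the upper set of level $k+1$, which becomes $S_{k+1} \cup \{ v \mid v > u \}$.
(If $k = \max h$, then this is a new level and $S_{k+1} = \emptyset$.)
By~\eqref{eq:union},
\[
M(h^u, \omega) = \max\bigl( M, \; k + 1 + W(B(u)) \bigr).
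\]
We have $k + 1 + W(B(u)) \leq G_k + 1 \leq M + 1$.
Both inequalities are equalities exactly when $k \in K$ and $u \in A_k$.
Finally, Lemma~\ref{lemma:cells}(i) shows that $h$ equals $i$ on $A_i$ for each $i \in K$.
Hence, the cells are disjoint, and $u$ cannot lie in the cell of any other level.
\end{proof}

\begin{ex}
\label{ex:two_cells}
Let $d = 3$, and let $h$ be the indicator function of $\{ v \mid v > p \}$ for $p = (\frac{1}{2}, \frac{1}{2})$.
Take all weights equal to $1$ and $\xi = \{w, z\}$ with $w = (\frac{1}{4}, \frac{1}{3})$ and $z = (\frac{3}{4}, \frac{4}{5})$.
Then $n_0 = 2$ and $n_1 = 1$, so $G_0 = G_1 = 3$ and $K = \{0, 1\}$.
The cells are the rectangles
\[
A_0 = \{ u \mid u < w \}, \qquad\qquad A_1 = \{ u \mid p < u < z \}.
\]
Every point of $A_0$ is less than every point of $A_1$, so the conclusion of Lemma~\ref{lemma:convex} fails for $A_0 \cup A_1$.
In a long sequence of small cells arranged in this way, almost all pairs of points are comparable.
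This is why we need to control the number of cells.
\end{ex}

\subsection{Three moves}

We now keep $h$ fixed and raise the score by changing the layer.

\begin{dfn}
Let $\omega = (\xi, g)$ be a layer, let $k \in K$, and set $n = n_k$.
The \defn{move of type $0$} at $k$ keeps $\xi$ and replaces $g_n$ by $g_n + 1$.
For $r \in \{1, 2\}$ and an antichain $T \subseteq A_k$ of size $r$, the \defn{move of type $r$} at $(k, T)$ produces the layer
\[
\xi' = \xi \cup T, \qquad\qquad g' = (g_0, \dotsc, g_n, 1, g_{n+1}, g_{n+2}, \ldots).
\]
\end{dfn}

Note that $T \cap \xi = \emptyset$ by Lemma~\ref{lemma:cells}(iii).
To undo a move, we look at the highest optimal level.
For any layer, set
\[
k_* := \max K, \qquad\qquad n_* := n_{k_*}, \qquad\qquad A_* := A_{k_*}.
\]
Let $U_*$ be the set of least elements of the chains of size $n_*$ in $\xi \cap S_{k_*}$, with $U_* = \emptyset$ if $n_* = 0$.

\begin{lemma}
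\label{lemma:moves}
Let $\omega' = (\xi', g')$ be obtained from $\omega$ by a move at $k$ or at $(k, T)$, and set $n = n_k(\omega)$.
Then $M(\omega') = M(\omega) + 1$ and $k_*(\omega') = k$.
Moreover, the following hold.
\begin{enumerate}
\item[(i)] For a move of type $0$, we have $n_*(\omega') = n$, $g'_n \geq 2$, and $A_*(\omega') = A_k(\omega)$.
\item[(ii)] For a move of type $1$ or $2$, we have $n_*(\omega') = n + 1$, $g'_{n+1} = 1$, $U_*(\omega') = T$, and
\[
A_*(\omega') = \{ v \in A_k(\omega) \mid v < u \text{ for some } u \in T \}.
\]
\end{enumerate}
Consequently, $\omega'$ determines the type of the move, the place where it was made, and $\omega$.
\end{lemma}

\begin{proof}
We mark the quantities attached to $\omega'$ with a prime.

Consider a move of type $0$.
It raises $W(j)$ by one for $j \geq n$ and fixes $W(j)$ for $j < n$.
We have $n_i \geq n$ for $i \leq k$, and $n_i < n$ for $i > k$ by Lemma~\ref{lemma:cells}(i).
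Hence, $G'_i = G_i + 1$ for $i \leq k$ and $G'_i = G_i$ for $i > k$.
Therefore, $M' = M + 1$ and $k'_* = k$.
Since $\xi$ has not changed, neither have $n_k$ and $A_k$.

Now consider a move of type $1$ or $2$.
A chain contains at most one point of $T$, so $n'_i \leq n_i + 1$ for every level $i$.
Each $u \in T$ has $B(u) = n$, so it is the least element of a chain of size $n + 1$ in $\xi' \cap S_k$.
Conversely, a chain of size $n + 1$ in $\xi' \cap S_k$ must contain a point of $T$, and that point is its least element by Lemma~\ref{lemma:cells}(iii).
Thus $n'_k = n + 1$, and the least elements of the longest chains in $\xi' \cap S_k$ form exactly the set $T$.

The new partial sums are $W'(j) = W(j)$ for $j \leq n$ and $W'(j) = W(j-1) + 1$ for $j \geq n + 1$.
In particular, $G'_k = M + 1$.
For $i < k$, we have $n + 1 \leq n'_i \leq n_i + 1$, and so
\[
G'_i = i + W(n'_i - 1) + 1 \leq G_i + 1 \leq M + 1.
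\]
For $i > k$, Lemma~\ref{lemma:cells}(i) gives $T \cap S_i = \emptyset$ and $n'_i = n_i < n$, and so $G'_i = G_i \leq M$.
Therefore, $M' = M + 1$, $k'_* = k$, and $U'_* = T$.

A point $v \in S_k$ satisfies $B'(v) = n + 1$ if and only if it is less than the least element of some longest chain in $\xi' \cap S_k$.
This means $v < u$ for some $u \in T$.
Such a point has $n \geq B(v) \geq B(u) = n$, so it lies in $A_k$.
This gives the formula for $A_*(\omega')$.

For the last claim, compute $k_*$ and $n_*$ for $\omega'$.
If $g'_{n_*} \geq 2$, then the move had type $0$, and we recover $\omega$ by lowering this weight by one.
If $g'_{n_*} = 1$, then the move had type $|U_*|$ with $T = U_*$, and we recover $\omega$ by deleting this weight and the points of $U_*$.
\end{proof}

\begin{ex}
We continue Example~\ref{ex:two_cells}.
The move of type $0$ at level $0$ raises $g_2$ and gives $(G_0, G_1) = (4, 3)$.
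The move of type $0$ at level $1$ raises $g_1$ and gives $(G_0, G_1) = (4, 4)$.
Thus the two cells produce two different layers of score $4$, however small the cells are.
The move of type $1$ at $(1, \{u\})$ also gives $(G_0, G_1) = (4, 4)$, and its highest cell is the rectangle $\{ v \mid p < v < u \}$.
\end{ex}

\section{Counting cells}
\label{sec:counting}

In this section, we make the layer random.
Fix $a$, $b$, $\beta$, and $m$ as in Theorem~\ref{thm:recursion}, and fix $\kappa > 0$.
Set
\[
\lambda := 1 + a, \qquad\qquad y := \frac{1}{1+b}, \qquad\qquad q := \frac{\beta}{\lambda}.
\]
Let $\xi$ be a Poisson process on $Q$ of intensity $\kappa$.
Let $g_0, g_1, \ldots$ be independent of $\xi$ and of each other, with $\prob(g_i = j) = (1-q) q^{j-1}$ for $j \geq 1$.
Since $a = b(1-\beta)$, we have
\begin{equation}
\label{eq:weights}
(1-q) \lambda = \lambda - \beta = \frac{1-\beta}{y},
\qquad\qquad
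\E \lambda^{g_i} = \frac{(1-q)\lambda}{1 - q\lambda} = 1 + b.
\end{equation}

For a height function $h$, define the \defn{partition function}
\[
Z(h) := \E \lambda^{M(h, \omega)}.
\]
It is finite since $M \leq \max h + W(|\xi|)$.
Let $\tprob$ be the law with density $\lambda^M / Z(h)$ with respect to $\prob$, and let $\tE$ be its expectation.
We measure the cells using
\begin{equation}
\label{eq:nu}
\nu := (1-q) \lambda \kappa \cdot \vol = \frac{(1-\beta) \kappa}{y} \cdot \vol.
\end{equation}
For $k \in K$, set
\[
X_k := \nu(A_k), \qquad\qquad J_k := (\nu \otimes \nu) \{ (v, u) \in A_k^2 \mid v < u \},
\]
and write $X_* := \nu(A_*)$.

\begin{thm}
\label{thm:volume}
For every height function $h$, we have
\[
\tE \sum_{k \in K} X_k \leq \frac{1-\beta}{1+m}.
\]
\end{thm}

The proof rests on computing how likely a layer is to be the result of each move.
For $r \in \{0, 1, 2\}$, let $I_r$ be the set of layers that can be obtained by a move of type $r$.
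These three sets are disjoint by Lemma~\ref{lemma:moves}.

\begin{lemma}
\label{lemma:identities}
For every Borel function $f \colon [0, \infty) \to [0, \infty)$, we have
\begin{subequations}
\begin{align}
\tE \bigl[ f(X_*) \one_{I_0} \bigr] & = \beta \, \tE \sum_{k \in K} f(X_k), \label{eq:type0}
\\
\tE \bigl[ f(X_*) \one_{I_1} \bigr] & = \tE \sum_{k \in K} \int_{A_k} f\bigl( \nu\{ v \in A_k \mid v < u \} \bigr) \, \nu(du), \label{eq:type1}
\\
\tprob(I_2) & = \frac{y}{1-\beta} \, \tE \sum_{k \in K} \left( \frac{X_k^2}{2} - J_k \right). \label{eq:type2}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
Let $\omega' = (\xi', g')$ have law $\prob$.
For a layer $\omega$, let $\chi_{k,n}(\omega)$ be the indicator that $k \in K(\omega)$ and $n_k(\omega) = n$.
Terms containing a vanishing indicator are read as $0$.

We first consider type $0$.
When $g'_n \geq 2$, let $\omega^{(n)}$ be obtained from $\omega'$ by lowering $g'_n$ by one.
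By Lemma~\ref{lemma:moves},
\[
\lambda^{M(\omega')} f\bigl( X_*(\omega') \bigr) \one_{I_0}(\omega')
= \sum_{k, n} \one_{\{ g'_n \geq 2 \}} \, \chi_{k,n}(\omega^{(n)}) \, \lambda^{M(\omega^{(n)}) + 1} f\bigl( X_k(\omega^{(n)}) \bigr).
\]
Indeed, the indicators on the right select exactly one term if $\omega' \in I_0$ and no term otherwise.
The event $g'_n \geq 2$ has probability $q$.
Conditionally on it, $\omega^{(n)}$ has law $\prob$ by the memoryless property of the geometric distribution.
Hence, the expectation of the right side is $q \lambda \, \E \bigl[ \lambda^M \sum_{k \in K} f(X_k) \bigr]$.
Dividing by $Z(h)$ gives~\eqref{eq:type0}.

Now let $r \in \{1, 2\}$.
For $T \subseteq \xi'$, let $\omega^{(n,T)}$ be obtained from $\omega'$ by deleting the points of $T$ and the weight $g'_{n+1}$.
For a layer $\omega$ and $k \in K(\omega)$, define
\[
F_k(\omega, T) := f\bigl( \nu\{ v \in A_k(\omega) \mid v < u \text{ for some } u \in T \} \bigr)
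\]
if $T$ is an antichain contained in $A_k(\omega)$, and $F_k(\omega, T) := 0$ otherwise.
Again by Lemma~\ref{lemma:moves},
\[
\lambda^{M(\omega')} f\bigl( X_*(\omega') \bigr) \one_{I_r}(\omega')
= \sum_{k, n} \one_{\{ g'_{n+1} = 1 \}} \sum_{\substack{T \subseteq \xi' \\ |T| = r}} \chi_{k,n}(\omega^{(n,T)}) \, \lambda^{M(\omega^{(n,T)}) + 1} F_k(\omega^{(n,T)}, T).
\]
The event $g'_{n+1} = 1$ has probability $1 - q$.
The remaining weights are independent of it and have the same law as $g$.
Taking expectations, applying~\eqref{eq:mecke}, and dividing by $Z(h)$, we obtain
\[
\tE \bigl[ f(X_*) \one_{I_r} \bigr]
= \frac{(1-q) \lambda \kappa^r}{r!} \, \tE \sum_{k \in K} \int_{Q^r} F_k\bigl( \omega, \{ u_1, \dotsc, u_r \} \bigr) \, du_1 \dotsm du_r.
\]
For $r = 1$, this is~\eqref{eq:type1} by~\eqref{eq:nu}.
For $r = 2$, take $f = 1$.
The ordered pairs of incomparable points of $A_k$ have $\nu \otimes \nu$ measure $X_k^2 - 2 J_k$.
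Therefore,
\[
\tprob(I_2) = \frac{1}{2 (1-q) \lambda} \, \tE \sum_{k \in K} (X_k^2 - 2 J_k),
\]
which is~\eqref{eq:type2} by~\eqref{eq:weights}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Set
\[
C := \tE |K|, \qquad
P := \tE \sum_{k \in K} X_k, \qquad
V := \tE \sum_{k \in K} X_k^2, \qquad
J := \tE \sum_{k \in K} J_k.
\]
These are finite since $|K| \leq \max h + 1$ and $X_k \leq \nu(Q)$.
We derive three inequalities between them.

First, Lemma~\ref{lemma:convex} and Lemma~\ref{lemma:cells}(ii) give
\begin{equation}
\label{eq:first}
J \leq 2^{1-d} V.
\end{equation}
Second, the disjoint sets $I_0$, $I_1$, and $I_2$ have total probability at most $1$.
By Lemma~\ref{lemma:identities} with $f = 1$, this says
\begin{equation}
\label{eq:second}
\beta C + P + \frac{y}{1-\beta} \left( \frac{V}{2} - J \right) \leq 1.
\end{equation}
Third, $A_*$ is one of the cells, so for every $f \geq 0$ we have
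\[
\tE \sum_{k \in K} f(X_k) \geq \tE \bigl[ f(X_*) \one_{I_0} \bigr] + \tE \bigl[ f(X_*) \one_{I_1} \bigr].
\]
Take $f(x) = (1 - sx)^2$ with $s \geq 0$.
The left side is $C - 2sP + s^2 V$, and the first term on the right is $\beta$ times this by~\eqref{eq:type0}.
Since $f(x) \geq 1 - 2sx$, the second term on the right is at least $P - 2sJ$ by~\eqref{eq:type1}.
Hence,
\begin{equation}
\label{eq:third}
(1-\beta) C \geq P + 2s(1-\beta) P - 2sJ - s^2 (1-\beta) V.
\end{equation}

We multiply~\eqref{eq:second} by $1 - \beta$ and use~\eqref{eq:third} to eliminate $C$.
This gives
\[
1 - \beta \geq \bigl( 1 + 2s\beta(1-\beta) \bigr) P + \left( \frac{y}{2} - s^2 \beta (1-\beta) \right) V - (y + 2s\beta) J.
\]
Now choose $s = m / \bigl( 2\beta(1-\beta) \bigr)$ and apply~\eqref{eq:first} to obtain
\[
1 - \beta \geq (1 + m) P + \frac{2^{1-d} V}{1-\beta} \left( (2^{d-2} - 1)(1-\beta) y - m - \frac{2^{d-3} m^2}{\beta} \right).
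\]
The last term is nonnegative by~\eqref{eq:condition}, so $(1+m) P \leq 1 - \beta$.
\end{proof}

\section{Exponential moments}
\label{sec:moments}

Theorem~\ref{thm:volume} holds for every height function, so we can apply it at each step of the growth process.

\subsection{The recursion}

\begin{proof}[Proof of Theorem~\ref{thm:recursion}]
We may assume $\sigma := \sigma_{d-1}(b)$ is finite.
Set $\gamma := ay/(1+m)$.
By Lemma~\ref{lemma:push}, Equation~\eqref{eq:nu}, and Theorem~\ref{thm:volume}, every height function $h$ satisfies
\[
\int_Q \bigl( Z(h^u) - Z(h) \bigr) \, du
= a \, Z(h) \, \tE \sum_{k \in K} \vol(A_k)
= \frac{a y \, Z(h)}{(1-\beta) \kappa} \, \tE \sum_{k \in K} X_k
\leq \frac{\gamma}{\kappa} \, Z(h).
\]
For the growth process of Section~\ref{sec:growth}, the point $u_i$ is uniform on $Q$ and independent of $h_{i-1}$.
Therefore,
\begin{equation}
\label{eq:iterate}
\E Z(h_n) \leq (1 + \gamma/\kappa)^n \, Z(0).
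\end{equation}

We now evaluate both ends of~\eqref{eq:iterate} using~\eqref{eq:weights}.
The zero height function has a single level, so
\[
Z(0) = \E \lambda^{W(\ell(\xi))} = (1+b) \, \E (1+b)^{\ell(\xi)} \leq (1+b) \exp\bigl( (d-1) (\sigma \kappa)^{1/(d-1)} \bigr),
\]
where we used~\eqref{eq:sigma} in dimension $d-1$ with a Poisson number of points.
On the other hand, $M(h, \omega) \geq \max h + g_0$, so~\eqref{eq:height} gives $Z(h_n) \geq (1+b) \lambda^{L_d(n)}$.

Let $N$ be constant or Poisson with mean $t > 0$; the case $t = 0$ is trivial.
In both cases, $\E (1 + \gamma/\kappa)^N \leq e^{\gamma t/\kappa}$.
The factors $1 + b$ cancel, and we obtain
\[
\log \E \lambda^{L_d(N)} \leq \frac{\gamma t}{\kappa} + (d-1) (\sigma \kappa)^{1/(d-1)}
\]
for every $\kappa > 0$.
Set $z = (\gamma \sigma t)^{1/d}$ and choose $\kappa = \gamma t / z$.
Then $\sigma \kappa = z^{d-1}$, so the right side equals $dz$.
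Hence, $\sigma_d(a) \leq \gamma \sigma$.
\end{proof}

\subsection{Dimensions two and three}

Apply Theorem~\ref{thm:recursion} with $d = 2$ and $m = 0$, and let $b$ decrease to $a$.
Since $\sigma_1(b) = b$, we obtain
\begin{equation}
\label{eq:plane}
\sigma_2(a) \leq \frac{a^2}{1+a}.
\end{equation}
For $1 + a = e^{\theta}$, this reads $\log \E e^{\theta L_2(N)} \leq 4 \sinh(\theta/2) \sqrt{\E N}$, which corresponds to the rate function in~\cite{Kim96,Sep98}.
Combining~\eqref{eq:plane} with the case $d = 3$ of Theorem~\ref{thm:recursion} gives the following.

\begin{cor}
\label{cor:three}
Let $0 < a < b$ and $\beta = 1 - a/b$.
If $m \geq 0$ and $m + m^2/\beta \leq (1-\beta)/(1+b)$, then
\[
\sigma_3(a) \leq \frac{a}{1+m} \left( \frac{b}{1+b} \right)^2.
\]
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $a = 6.8$, $b = 7.2$, and $m = 0.0568$, so that $\beta = 1/18$.
The hypothesis of Corollary~\ref{cor:three} holds because
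\[
m + 18 m^2 = 0.11487232 < 0.1151 < \frac{85}{738} = \frac{1-\beta}{1+b}.
\]
Therefore,
\[
\sigma_3(6.8) \leq \frac{6.8}{1.0568} \left( \frac{36}{41} \right)^2 < 4.96082 < 1.7055^3.
\]
Since $\log 7.8 > 2.0541$ and $2.491 \cdot 2.0541 > 5.1167$, we deduce from~\eqref{eq:sigma} that
\[
\log \E \, 7.8^{L_3(n)} \leq 5.1165 \, n^{1/3} < 2.491 \, n^{1/3} \log 7.8.
\]
The bound on the mean follows from Jensen's inequality, and the tail bound follows from Markov's inequality.
Finally,~\eqref{eq:c_from_sigma} gives $c_3 \leq 5.1165 / \log 7.8 < 2.491$.
\end{proof}

\begin{remark}
\label{rem:m_zero}
With $m = 0$, the best bound on $c_3$ available from Corollary~\ref{cor:three} is the minimum of $3 e^{\theta/3} (1 - e^{-\theta}) / \theta$ over $\theta > 0$.
Numerically, this is about $2.524$.
Moreover,~\eqref{eq:condition} forces $m \to 0$ as $\beta \to 0$.
Thus our proof needs both the pairs of points and the weights to get below $5/2$.
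\end{remark}

\subsection{Higher dimensions}

The factor $1 + m$ can be gained at every step of the recursion from dimension three on.

\begin{ex}
Each row of Table~\ref{table:parameters} satisfies~\eqref{eq:condition}.
The rows with $d = 3$ follow from Corollary~\ref{cor:three}, and each other row follows from the one above it by Theorem~\ref{thm:recursion}.
We have $20.123 < 2.118^4$ and $64.70 < 2.303^5$.
Hence,~\eqref{eq:c_from_sigma} gives
\[
c_4 \leq \frac{4 \cdot 2.118}{\log 25} < 2.633,
\qquad\qquad
c_5 \leq \frac{5 \cdot 2.303}{\log 73} < 2.684.
\]
\end{ex}

\begin{table}[ht]
\begin{center}
\begin{tabular}{cccccc}
\toprule
$d$ & $a$ & $b$ & $\beta$ & $m$ & bound on $\sigma_d(a)$ \\
\midrule
$3$ & $27$ & $28.5$ & $1/19$ & $0.0224$ & $24.65$ \\
$4$ & $24$ & $27$ & $1/9$ & $0.05$ & $20.123$ \\
\midrule
$3$ & $90$ & $93$ & $1/31$ & $0.0082$ & $87.38$ \\
$4$ & $81$ & $90$ & $1/10$ & $0.0209$ & $76.19$ \\
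$5$ & $72$ & $81$ & $1/9$ & $0.034$ & $64.70$ \\
\bottomrule
\end{tabular}
\end{center}
\medskip
\caption{Parameters for the bounds on $c_4$ and $c_5$.}
\label{table:parameters}
\end{table}

\section{Concluding remarks}
\label{sec:conclusion}

Theorem~\ref{thm:main} rules out the value $5/2$, but it does not determine $c_3$, and our bound remains above the numerical estimate of~\cite{BGKM01}.
There are several places where the proof discards information.
Lemma~\ref{lemma:moves} holds for nonempty antichains $T$ of any size, with the same proof, while~\eqref{eq:second} only counts those of size at most two.
We never use incomparable points that lie in different cells.
In~\eqref{eq:third}, we use nothing about the cells below the highest optimal level except that $f$ is nonnegative.

We have also bounded the growth of $Z(h)$ uniformly over all height functions, although only those produced by the growth process matter.
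We do not know how close to $c_3$ a uniform bound can come.
Lastly, Lemma~\ref{lemma:identities} consists of equalities.
It would be interesting to turn them into lower bounds on $c_3$, which would require an upper bound on the probability of the layers that are not produced by any move.

\begin{thebibliography}{BGKM01}

\bibitem[AD95]{AD95}
D.~Aldous and P.~Diaconis.
Hammersley's interacting particle process and longest increasing subsequences.
\emph{Probab. Theory Related Fields}, 103:199--213, 1995.

\bibitem[BGKM01]{BGKM01}
E.~Breimer, M.~Goldberg, B.~Kolstad, and M.~Magdon-Ismail.
On the height of a random set of points in a $d$-dimensional unit cube.
\emph{Experiment. Math.}, 10(4), 2001.

\bibitem[BW88]{BW88}
B.~Bollob\'as and P.~Winkler.
The longest chain among random points in Euclidean space.
\emph{Proc. Amer. Math. Soc.}, 103(2):347--353, 1988.

\bibitem[CEH14]{CEH14}
J.~Calder, S.~Esedo\=glu, and A.~O. Hero.
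A Hamilton--Jacobi equation for the continuum limit of non-dominated sorting.
\emph{SIAM J. Math. Anal.}, 46, 2014. arXiv:1302.5828.

\bibitem[CG05]{CG05}
E.~Cator and P.~Groeneboom.
Hammersley's process with sources and sinks.
\emph{Ann. Probab.}, 33:879--903, 2005.

\bibitem[Ham72]{Ham72}
J.~M. Hammersley.
A few seedlings of research.
In \emph{Proceedings of the Sixth Berkeley Symposium on Mathematical Statistics and Probability}, volume~1, pages 345--394, 1972.

\bibitem[Kim96]{Kim96}
J.~H. Kim.
On increasing subsequences of random permutations.
\emph{J. Combin. Theory Ser. A}, 76:148--155, 1996.

\bibitem[Kin73]{Kingman73}
J.~F.~C. Kingman.
Subadditive ergodic theory.
\emph{Ann. Probab.}, 1:883--909, 1973.

\bibitem[LP17]{LP17}
G.~Last and M.~Penrose.
\emph{Lectures on the Poisson Process}.
Cambridge University Press, 2017.

\bibitem[LS77]{LS77}
B.~F. Logan and L.~A. Shepp.
A variational problem for random Young tableaux.
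\emph{Adv. Math.}, 26:206--222, 1977.

\bibitem[Pit26]{Pittel26}
B.~Pittel.
On increasing sequences formed by points from a random finite subset of a hypercube.
\emph{Electron. J. Combin.}, 33(3):P3.49, 2026. arXiv:2505.05365.

\bibitem[Rai00]{Rains00}
E.~M. Rains.
A mean identity for longest increasing subsequence problems.
Preprint, arXiv:math/0004082, 2000.

\bibitem[Sep98]{Sep98}
T.~Sepp\"al\"ainen.
Large deviations for increasing sequences on the plane.
\emph{Probab. Theory Related Fields}, 112:221--244, 1998.

\bibitem[Sep07]{Sep07}
T.~Sepp\"al\"ainen.
A growth model in multiple dimensions and the height of a random partial order.
\emph{IMS Lecture Notes Monogr. Ser.}, 55, 2007. arXiv:math/0211066.

\bibitem[Ste77]{Steele77}
J.~M. Steele.
Limit properties of random variables associated with a partial ordering of $R^d$.
\emph{Ann. Probab.}, 5:395--403, 1977.

\bibitem[VK77]{VK77}
A.~M. Vershik and S.~V. Kerov.
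Asymptotics of the Plancherel measure of the symmetric group and the limiting form of Young tableaux.
\emph{Dokl. Akad. Nauk SSSR}, 233:1024--1027, 1977.

\bibitem[Win85]{Winkler85}
P.~Winkler.
Random orders.
\emph{Order}, 1:317--331, 1985.

\end{thebibliography}
\end{document}
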